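\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bf The critical order for zeros of differences\\ of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a transcendental meromorphic function $f$ of order less than $2/3$, it is shown that
$$\Delta f(z)=f(z+1)-f(z)$$
has infinitely many zeros. For every $\rho\in[2/3,1)$, a meromorphic function of order $\rho$ is constructed whose difference has no zeros at all. This determines the exact range of orders in a problem of Bergweiler and Langley. The critical order is $2/3$, whereas for the derivative it is $1$. The main tools are a two-phase Phragm\'en--Lindel\"of inequality, Makarov's theorem on harmonic measure, and the saddle point method.

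\medskip\noindent
\textbf{Key Words:} Difference operator, harmonic measure, meromorphic function, order of growth, Phragm\'en--Lindel\"of principle.

\medskip\noindent
\textbf{2020 MSC:} Primary 30D35; Secondary 30C85, 39A45.
\end{abstract}

\section{Introduction}

In their 2007 paper \cite{BL}, Bergweiler and Langley asked to what extent the following theorem survives when $f'$ is replaced with $\Delta f(z)=f(z+1)-f(z)$.

\begin{lettertheorem}[\cite{ELR,Hi}]\label{A}
If $f$ is transcendental meromorphic in $\C$ and $\liminf_{r\to\infty}T(r,f)/r=0$, then $f'$ has infinitely many zeros.
\end{lettertheorem}

If the order $\rho(f)$ is less than one, then $\Delta f\sim f'$ outside a small set of discs \cite{BL}. This leads to the following form of the problem: \emph{Must $\Delta f$ have infinitely many zeros if $f$ is transcendental meromorphic and $\rho(f)<1$?} The obstacle is that poles of $f(z+1)$ and $f(z)$ may cancel inside the discs.

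\begin{lettertheorem}[\cite{BL}]\label{B}
{\rm (a)} Let $f$ be transcendental meromorphic of lower order less than one. If only finitely many pairs of poles of $f$ differ by $1$, then $\Delta f$ has infinitely many zeros.

{\rm (b)} There is a transcendental meromorphic $f$ of lower order zero, with $T(r,f)=O(r)$, such that $\Delta f$ has only one zero.
\end{lettertheorem}

The function in (b) rules out a result in terms of the lower order. Its order is one, however, so it leaves the question above open. With no condition on the poles, the best result known to us is due to Langley. It improves a theorem in \cite{BL} which requires $T(r,f)=O(\log^2r)$.

\begin{lettertheorem}[\cite{La}]\label{Cthm}
If $f$ is transcendental meromorphic and $\rho(f)<1/6$, then at least one of $\Delta f$ and $\Delta f/f$ has infinitely many zeros.
\end{lettertheorem}

We settle the question for every order. Theorem~\ref{main} states that \emph{$\Delta f$ has infinitely many zeros if $f$ is transcendental and $\rho(f)<2/3$}. Theorem~\ref{example} states that \emph{for each $\rho\in[2/3,1)$ there is a function of order $\rho$ whose difference is zero-free}.

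The first proof has a parallel in the oscillation theory. In \cite[Sections 5--6]{HILT}, Heittokangas, Ishizaki, Laine and Tohge eliminate a dominant exponential term by forming an auxiliary function. They estimate this function according to the size of that term, and use the Phragm\'en--Lindel\"of principle to force it to degenerate. (They credit the theorem in their Section~6 to Langley.) Here the dominant term is $g=1/\Delta f$, and the auxiliary function is $G=(f-c)g$ for a suitable constant $c$. Level sets of $g$ take the place of sectors. The new difficulty is that $G$ has poles, so that the maximum principle is not directly available.

Section~\ref{tools} collects the tools. In Section~\ref{PL} we bound $G$ by a power of $|z|$ outside a small set, and in Section~\ref{positive} we show that $G$ is close to a polynomial. The examples are constructed in Section~\ref{negative}, which can be read independently.

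\section{Tools and preliminary observations}\label{tools}

We use the standard notation of Nevanlinna theory \cite{Ha}. Open discs are denoted by $D(z,t)$, and $\D=D(0,1)$. The letter $C$ stands for positive constants which may change from line to line.

\begin{lettertheorem}[\cite{ACF}, see also \cite{PSU}]\label{ACF}
Let $\phi$ be real and continuous in $D(z,t)$, with $\phi(z)=0$, and let $\phi^\pm=\max\{\pm\phi,0\}$ be subharmonic. Then
$$J(s)=s^{-4}\iint_{D(z,s)}|\nabla\phi^+|^2\iint_{D(z,s)}|\nabla\phi^-|^2$$
is non-decreasing for $0<s<t$.
\end{lettertheorem}

Together with Caccioppoli's inequality this gives
\begin{equation}\label{acf1}
J(s)\le Ct^{-4}(\sup\phi^+\sup\phi^-)^2,\qquad s\le t/2.
\end{equation}
If $\phi$ is smooth near $z$, then letting $s\to0$ yields
\begin{equation}\label{acf2}
|\nabla\phi(z)|^2\le Ct^{-2}\sup\phi^+\sup\phi^-.
\end{equation}

Part (b) of the next result is a weak form of Makarov's law of the iterated logarithm, combined with Koebe's distortion theorem.

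\begin{lettertheorem}[\cite{Ma,Po}]\label{Mak}
Let $\varphi$ map $\D$ conformally onto a bounded domain.

{\rm (a)} The harmonic measure of $\varphi(\D)$ vanishes on Borel sets of Hausdorff dimension less than one.

{\rm (b)} For almost every $\xi\in\partial\D$, we have $|\varphi'(x)|=(1-|x|)^{o(1)}$ as $x\to\xi$ non-tangentially.
\end{lettertheorem}

\emph{Until the end of Section~\ref{positive} we suppose that $f$ is transcendental meromorphic, that $\rho(f)<2/3$, and that $\Delta f$ has finitely many zeros.} Fix
$$\max\{\rho(f),\tfrac12\}<\sigma<\tfrac23,\qquad
\veps=\frac{2-3\sigma}{10},\qquad p=\frac4\veps,\qquad \delta=\frac{\veps}{4p+2}.$$
Note that $\sigma+8\veps<1$ and $\delta<\veps/100$. The function $g=1/\Delta f$ is transcendental by \cite[Lemma~2.1]{BL}. It has finitely many poles and order less than $\sigma$, and hence infinitely many zeros. So there is a rational function $\mathcal R(z)\sim z^{-3}$, $z\to\infty$, such that $h=\mathcal Rg$ is entire.

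\begin{lemma}\label{Elem}
There is a union $E$ of closed discs of radii at least $1$ with the following properties. The discs meeting $D(0,t)$ have total radius $O(t^\sigma)$ as $t\to\infty$. One disc is centred at $0$ and contains the poles of $g$ in its interior. If $\dist(z,\C\setminus E)\le2$, then $|z|\ge1$, $f$ is holomorphic at $z$, and
\begin{equation}\label{offE}
|h'/h|\le1,\qquad \tfrac12\le|f'g|\le2,\qquad \tfrac12\le|g/(z^3h)|\le2.
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ run through the zeros and poles of $h$ and $f'$, with multiplicity, and put $\Sigma(z)=\sum|z-a|^{-1}$. By Hadamard's theorem, $|h'/h|$ and $|f''/f'|$ are at most $\Sigma$.

Let $2^j\le|z|\le2^{j+1}$. The terms with $|a|>2^{j+2}$ contribute $o(1)$. Let $n_j$ be the number of the other terms. By Cartan's lemma these contribute at most $1/20$ outside at most $n_j$ discs of total radius $40n_j(1+\log n_j)=O(2^{j\sigma})$. Keep the discs that meet the annulus, increase their radii by $4$, take the union over $j$, and add a large disc centred at $0$. Then $\Sigma\le1/10$ within distance $3$ of the complement. The assertion follows, since $\Delta f(z)/f'(z)=\int_0^1f'(z+s)/f'(z)\,ds$.
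\end{proof}

Let $\nu$ be the sum of the arc length measures on the circles bounding these discs, and set
$$\theta(z,t)=\frac{\nu(D(z,t))}{t},\qquad \omega(z,t)=\frac1{t^2}\iint_{D(z,t)}\left|\frac{h'}{h}\right|.$$
Any meromorphic $F\not\equiv0$ of order less than $\sigma$ satisfies
\begin{equation}\label{logder}
\iint_{D(0,t)}|F'/F|=O(t^{1+\sigma}),
\end{equation}
by the partial fraction expansion of $F'/F$. Thus
\begin{equation}\label{top}
\theta(0,t)+\omega(0,t)=O(t^{\sigma-1}),\qquad t\to\infty.
\end{equation}
By the argument principle, $h$ has at most $Ct\omega(z,t)$ zeros $a$ in $D(z,t/2)$. Subtracting the principal parts and using the mean value property, we get
\begin{equation}\label{local}
\Big|\frac{h'(x)}{h(x)}-\sum_{a\in D(z,t/2)}\frac1{x-a}\Big|\le C\omega(z,t),\qquad x\in D(z,t/4).
\end{equation}

For a large parameter $r$ define $\kappa_r=r^{4\veps}(\theta^2+r^\sigma\theta\omega)$ and
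$$b(z,t)=\sup_{s\ge t}\theta(z,s),\qquad \beta_r(z,t)=1+\sup_{s\ge t}\kappa_r(z,s).$$
By \eqref{top}, $\beta_r(0,t)=O(1)$ for $t\ge r/2$. If $D(z,t)\subset D(z',t')$ and $t'\le Kt$, then
\begin{equation}\label{compare}
b(z,t)\le Kb(z',t'),\qquad \beta_r(z,t)\le K^3\beta_r(z',t').
\end{equation}
We call $z$ \emph{$r$-good} if $\beta_r(z,1)\le r^{3\veps}$. In this case $\theta(z,s)\le r^{-\veps/2}$ for $s\ge1$. Choosing $s$ just large enough for $D(z,s)$ to contain a given disc of $E$, we find for large $r$ that
\begin{equation}\label{far}
\dist(z,E)\ge r^{\veps/2},\qquad\text{and so}\quad \beta_r(z,t)=\beta_r(z,1)\ \text{ for } t\le1.
\end{equation}

\begin{lemma}\label{cover}
To each disc $D(z_0,t_0)$ there correspond compact sets $Y(A)\subset\overline\D$, increasing with $A\ge1$, with the following properties. The constants depend on $\delta$ only.
\begin{itemize}
\item[\rm(1)] $\overline\D\setminus Y(A)$ is covered by open discs whose radii satisfy $\sum s_i^{1-\delta}\le C/A$, and hence $\sum s_i\le CA^{-1/(1-\delta)}$.
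\item[\rm(2)] If $\zeta\in Y(A)$ and $A'\ge10A$, then $(\overline\D\cap D(\zeta,s))\setminus Y(A')$ is covered by discs of total radius at most $10As/A'$.
\item[\rm(3)] If $z\in z_0+t_0Y(A)$ and $0<s\le1$, then
\begin{gather*}
\kappa_r(z,st_0)\le CA^2s^{-2\delta}\kappa_r(z_0,8t_0),\\
b(z,st_0)\le CAs^{-\delta}b(z_0,t_0),\qquad
\beta_r(z,st_0)\le CA^2s^{-2\delta}\beta_r(z_0,t_0).
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ count the zeros of $h$. Restrict the measure
$$\frac{\nu}{\nu(D(z_0,8t_0))}+\frac{\mu}{t_0\,\omega(z_0,8t_0)}$$
to $D(z_0,4t_0)$, omitting the first term if its denominator vanishes. Let $\tau$ be its image under $\zeta=(z-z_0)/t_0$. Then $\tau(\C)\le C$. Define
$$Y(A)=\{\zeta\in\overline\D:\ \tau(D(\zeta,s))\le As^{1-\delta}\text{ for all }s>0\}.$$
Vitali's covering lemma gives (1). It also gives (2), because at a point of $D(\zeta,s)$ the inequality defining $Y(A')$ can fail only for radii less than $s$.

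For $z$ as in (3) we have $\theta(z,st_0)\le8As^{-\delta}\theta(z_0,8t_0)$. Moreover, \eqref{local} gives
$$\frac{\omega(z,st_0)}{\omega(z_0,8t_0)}\le C+C\int\frac{d\tau(x)}{s+|x-\zeta|}\le CAs^{-\delta}.$$
These estimates and \eqref{compare} prove (3).
\end{proof}

Suppose that $A$ is fixed, $t_0=O(r)$ and $\beta_r(z_0,t_0)\le r^{2\veps}$. By (3) and \eqref{far}, for large $r$ every $z\in z_0+t_0Y(A)$ is $r$-good, and
\begin{equation}\label{allt}
\beta_r(z,t)\le CA^2r^{2\delta}\beta_r(z_0,t_0),\qquad t>0.
\end{equation}

\section{Estimates of Phragm\'en--Lindel\"of type}\label{PL}

Outside $E$, the function $f$ is almost constant where $|h|$ is large. We show that $E$ cannot separate two good points within a set $\{|h|>e^\lambda\}$. The underlying principle, that a narrow passage cannot be easily accessible from both sides, is familiar from \cite{BCGJ}.

\begin{lemma}\label{connect}
If $r$ is large and $z_1,z_2\in D(0,8r)$ are $r$-good, then
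$$|f(z_1)-f(z_2)|\le C/\min\{|h(z_1)|,|h(z_2)|\}.$$
\end{lemma}

\begin{proof}
By averaging, choose $R\in[r^4,2r^4]$ such that the circle $|z|=R$ has distance at least $2$ from $E$ and
\begin{equation}\label{Rchoice}
\int_{|z|<R}\frac{d\nu(z)}{R-|z|}\le CR^{\sigma-1}\log R.
\end{equation}
Let $v=\log|h|$. Choose $\lambda$ with $1\le\min_jv(z_j)-\lambda\le2$ such that the curve $v=\lambda$ is smooth and transversal to $|z|=R$. Put $W=v-\lambda$ and $U=\{|z|<R:W>0\}$. Let $\Omega_j$ be the component of $U\setminus E$ containing $z_j$.

Suppose first that $\Omega_1=\Omega_2$. Then $z_1$ and $z_2$ are joined by a chain of distinct closed unit lattice squares, each of which meets $\Omega_1$. On these squares $|f'(z)|\le Ce^{-\lambda}|z|^{-3}$ by \eqref{offE}. Summation gives the assertion.

It remains to exclude $\Omega_1\ne\Omega_2$. Let $u_1$ be harmonic in $U$, with boundary values $W$ on $\partial\Omega_1\cap\{|z|=R\}$ and $0$ elsewhere. These boundary values are continuous. Put $u_2=W-u_1$ in $U$, and extend both functions by zero to $D(0,R)$. We claim that
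\begin{equation}\label{leak}
u_2(z_1)\le W(z_1)/4,\qquad u_1(z_2)\le W(z_2)/4.
\end{equation}

Let $(u,z_0,\Omega)$ be either $(u_2,z_1,\Omega_1)$ or $(u_1,z_2,\Omega_2)$. Let $\gamma$ be the Green function of $U$ with pole at $z_0$, extended by zero, so that $\gamma(z)\le\log(2R/|z-z_0|)$. Both $u$ and $\gamma$ vanish on $\partial\Omega\setminus U$. Green's formula in $\Omega$ therefore gives
\begin{equation}\label{green}
2\pi u(z_0)\le\int_{U\cap\partial\Omega}|\gamma\nabla u-u\nabla\gamma|\,d\nu.
\end{equation}

Fix $z\in U\cap\partial\Omega$. We first show that
\begin{equation}\label{gW}
\gamma(z)W(z)\le2W(z_0)\log(2R).
\end{equation}
This is clear if $W(z)\le2$. Otherwise $W\ge W(z)/2$ on $\overline D(z,1)$ by \eqref{offE}. By the maximum principle, the Green function with pole at $z$ is then at most $2\log(2R)W/W(z)$ in $U\setminus D(z,1)$. Evaluation at $z_0$ gives \eqref{gW}.

Put $d=|z-z_0|$ and $d'=\min\{d/2,R-|z|\}$. Since $h$ has no zeros in $D(z_0,1)$, integration of \eqref{local} shows that
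\begin{equation}\label{md}
m(d):=\sup_{D(z_0,2d)}v-v(z_0)\le Cd\,\omega(z_0,8d)\log R,\qquad d\le2R.
\end{equation}
Let $a=u(z)/\gamma(z)$ and $\phi=u-a\gamma$. In $D(z,d')$ the function $\phi$ is continuous, harmonic in $U$ and zero outside $U$. Hence $\phi^\pm$ are subharmonic there. Also $\phi(z)=0$, $\phi^+\le W(z_0)(1+m(d))$ and $\phi^-\le a\log(2R)$. By \eqref{acf2}, \eqref{gW} and $u\le W$, we have at $z$
$$|\gamma\nabla u-u\nabla\gamma|=\gamma|\nabla\phi|\le CW(z_0)\frac{\sqrt{1+m(d)}}{d'}\log R.$$

We insert this in \eqref{green}, using $1/d'\le2/d+1/(R-|z|)$. For all $s>0$,
$$\theta(z_0,s)^2\big(1+s\omega(z_0,s)\big)\le Cr^{-\veps}.$$
For $s\le r$ this holds because $z_0$ is $r$-good and $s\theta(z_0,s)\le Cr^\sigma$. For $s\ge r$ it follows from \eqref{top}. So, by \eqref{md}, each of the $O(\log r)$ dyadic ranges of $d$ contributes $O(r^{-\veps/2}\sqrt{\log r})$ to $\int d^{-1}\sqrt{1+m(d)}\,d\nu$. For the other term we use \eqref{Rchoice} and $m(d)\le CR^\sigma\log R$. Altogether
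$$u(z_0)/W(z_0)\le C\big(r^{-\veps/2}+R^{3\sigma/2-1}\big)\log^3r=o(1),$$
since $\sigma<2/3$. This proves \eqref{leak}.

Now take $\phi=u_1-u_2$. Then $\phi(z_1)\ge1/2$, $\phi(z_2)\le-1/2$ and $|\phi|\le CR^\sigma\log R$. Let $z^*$ be a zero of $\phi$ on $[z_1,z_2]$. By the maximum principle, both $\phi^+$ and $\phi^-$ take the values $0$ and $1/2$ on every circle about $z^*$ with radius between $16r$ and $32r$. Hence $J(32r)\ge r^{-4}/C$. Now \eqref{acf1} with $t=R/2$ gives $R^{1-\sigma}\le Cr\log R$. This is false, because $R\ge r^4$.
\end{proof}

\begin{corollary}\label{poly}
There is $c\in\C$ such that $G=(f-c)g$ satisfies $|G(z)|\le Cr^3$ whenever $r$ is large and $z\in D(0,2r)$ is $r$-good.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{cover} to $D(0,2^j)$ with a fixed large $A$. We obtain a circle about $0$, of radius in $(2^{j-1},2^j)$, whose points are $r$-good for $2^{j-3}\le r\le2^j$. Let $w_j$ maximize $|h|$ on it. Then $|h(w_j)|$ increases, and $|h(w_{j+2})|\ge2|h(w_j)|$ for large $j$. By Lemma~\ref{connect}, $f(w_j)$ tends to a limit $c$, and $|f(w_j)-c|\le C/|h(w_j)|$.

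Given $z$, choose $j$ with $4r\le2^j<8r$. Then $|h(z)|\le|h(w_j)|$, and Lemma~\ref{connect} gives $|f(z)-c|\le C/|h(z)|$. Now use \eqref{offE}.
\end{proof}

\section{An improvement of Theorem~\ref{Cthm}}\label{positive}

\begin{theorem}\label{main}
If $f$ is a transcendental meromorphic function of order $\rho(f)<2/3$, then $\Delta f$ has infinitely many zeros.
\end{theorem}

The example $f(z)=1/z$ shows that transcendence is needed, and Section~\ref{negative} shows that order $2/3$ cannot be allowed.

For the proof we measure the distance from $G$ to polynomials, in the manner of Campanato \cite{Ca}. Fix an integer $N>p+7$. Let $q(z,t)$ be the least number for which some polynomial $P_{z,t}$ of degree less than $N$ satisfies $|G-P_{z,t}|\le q(z,t)$ on at least $99/100$ of the area of $D(z,t)$. On a disc, such a polynomial is controlled by its supremum over any subset of fixed relative area. Thus, if $D(z',t')\subset D(z,t)$ and $t'\ge t/2$, then
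\begin{equation}\label{remez}
|P_{z,t}-P_{z',t'}|\le C\big(q(z,t)+q(z',t')\big)\quad\text{on }D(z,t).
\end{equation}

Let $X\subset\overline D(z_0,t_0)\setminus E$. Suppose that $q(z_0,2t_0)\le K$, and that $q(z,st_0)\le Ks^{\veps/2}$ for $z\in X$ and $0<s\le1$. Then $H=G-P_{z_0,2t_0}$ satisfies
\begin{equation}\label{camp}
|H(z)|\le CK,\qquad |H(z)-H(z')|\le CK\big(|z-z'|/t_0\big)^{\veps/2},\qquad z,z'\in X.
\end{equation}
Indeed, $P_{z,t}(z)\to G(z)$ as $t\to0$. Summing \eqref{remez} over the radii $t=2^{-j}t_0$ gives the first estimate, as well as $|G(z)-P_{z,t}(z)|\le CK(t/t_0)^{\veps/2}$. With Cauchy's estimate, the same summation gives $|(P_{z,t}-P_{z_0,2t_0})'|\le CKt^{-1}(t/t_0)^{\veps/2}$ on $D(z,t/2)$. For the second estimate we may assume $|z-z'|\le t_0/4$. Take $t/4\le|z-z'|<t/2$ and compare $P_{z,t}$ with $P_{z',t/2}$.

Call $D(z,t)$ \emph{$r$-admissible} if it lies in $D(0,r)$ and $\beta_r(z,t)\le r^{2\veps}$. Put
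$$V_r(z,t)=r^{\sigma+8\veps}\,b(z,t)\,\beta_r(z,t)^p\,t^\veps.$$

\begin{lemma}\label{approx}
If $r$ is large, then $q(z,t)\le2V_r(z,t)$ for every $r$-admissible disc.
\end{lemma}

\begin{proof}
\emph{Step 1. An extremal disc.} An $r$-admissible disc satisfies $q(z,t)\le Cr^3\min\{1,t\}$. For $t\ge1$ this follows from Corollary~\ref{poly} and Lemma~\ref{cover}. For $t<1$, all points of $D(z,2)$ are $r$-good, and we use Cauchy's estimate. Since $b(z,t)\ge\theta(z,2r)\ge1/r$, we obtain
\begin{equation}\label{crude}
q(z,t)/V_r(z,t)\le r^4\beta_r(z,t)^{-p}
\end{equation}
for large $r$. Let $\Phi(r)\le r^4$ be the supremum of $q/V_r$ over the $r$-admissible discs.

Suppose that $\Phi(r)>2$ for arbitrarily large $r$. Let $\Lambda\ge4$ be a constant, to be fixed in Step~5. Multiplying $r$ repeatedly by $3\Lambda$ if necessary, we find $r=r_k\to\infty$ with $\Phi(r)>2$ and $\Phi(3\Lambda r)\le(3\Lambda)^5\Phi(r)$. The index $k$ will often be omitted. Choose an $r$-admissible disc $D(z_0,t_0/\Lambda)$ with
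$$Q:=q(z_0,t_0/\Lambda)\ge\tfrac12\Phi(r)V_r(z_0,t_0/\Lambda).$$
By \eqref{crude} and the definition of $V_r$,
\begin{equation}\label{extremal}
\beta_r(z_0,t_0/\Lambda)\le r^\veps,\qquad \theta(z_0,8t_0)\le\Lambda Qr^{-\sigma-8\veps}.
\end{equation}
For $t_0<1$ the second inequality holds because its left side vanishes, by \eqref{far}.

A disc $D(z,t)\subset D(z_0,2t_0)$ with $\beta_r(z,t)\le r^{3\veps/2}$ is $3\Lambda r$-admissible for large $k$. Since $V_{3\Lambda r}\le(3\Lambda)^{p+1}V_r$, it satisfies
\begin{equation}\label{maximal}
q(z,t)\le2(3\Lambda)^{p+6}Q\,\frac{V_r(z,t)}{V_r(z_0,t_0/\Lambda)}.
\end{equation}

\emph{Step 2. Passing to a limit.} We regard functions of $z$ also as functions of $\zeta=(z-z_0)/t_0$. Put $P=P_{z_0,2t_0}$ and $S_k=(G-P)/Q$. Let $Y_k(A)$ be the sets of Lemma~\ref{cover} for $D(z_0,t_0)$. For fixed $A$ and large $k$, \eqref{allt} allows us to use \eqref{maximal} at their points. By Lemma~\ref{cover}(3) and the choice of $\delta$, we may then apply \eqref{camp}. On $Y_k(A)$ we get
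\begin{equation}\label{holder}
|S_k|\le C\Lambda^{p+7}A^{2p+1},\qquad
|S_k(\zeta)-S_k(\zeta')|\le C\Lambda^{p+7}A^{2p+1}|\zeta-\zeta'|^{\veps/2},
\end{equation}
where $C$ is independent of $\Lambda$ and $A$.

Pass to a subsequence such that, for every large integer $A$, the graphs of $S_k$ over $Y_k(A)$ converge in the Hausdorff metric. The limits are graphs over compact sets $Y(A)$. They define a function $S$ on $Y=\bigcup_AY(A)$ which satisfies \eqref{holder} on $Y(A)$. By Lemma~\ref{cover}(1), compact subsets of $\overline\D\setminus Y$ have dimension at most $1-\delta$. In particular, $Y$ is dense.

We say that $S$ is \emph{holomorphic} in an open set if it agrees there, on $Y$, with a holomorphic function. For this it suffices that a subsequence of $S_k$ converges there in measure to a holomorphic function. This follows from \eqref{holder} and Lemma~\ref{cover}(2).

Let $M=\max\{Q,\sup_{\D}|P|\}$. We may assume that $P/M\to P^*$ and $Q/M\to\eta$. Then $G/M$ converges in the above sense to
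$$\Gamma=P^*+\eta S.$$
If $\eta=0$, then $P^*\not\equiv0$. In Steps 3 and 4 constants may depend on $\Lambda$.

\emph{Step 3. Enclosed points.} Call $\zeta_1\in\D$ \emph{enclosed} if there are $A_1$ and $a>0$ with the following property. For all large $k$ there are Jordan curves $J_k\subset Y_k(A_1)$ of bounded length which surround $D(\zeta_1,a)$ and on which $|G|\ge aM$. We claim that \emph{$S$ is holomorphic near every enclosed point}.

By \eqref{holder}, a continuous branch of $\log G$ has bounded oscillation along $J_k$. By \eqref{offE} we have $|f'/(f-c)|\le2/|G|$ there, so that $\log(f-c)$ has oscillation $O(t_0/M)$. After passing to a subsequence, one of two cases occurs.

\emph{Case 1: $Q\le r^\veps t_0$.} Since $h=\mathcal RG/(f-c)$, the oscillation of $\log|h|$ on $J_k$ and the number of zeros of $h$ inside $J_k$ are both $O(\log r+t_0/Q)$. Inside $J_k$, write $\log|h|$ as a harmonic function minus a sum of Green functions. A Green function with pole at $x$ is superharmonic and lies between $0$ and $\log(2/|\zeta-x|)$. So its gradient has bounded integral over $D(\zeta_1,a/2)$. With $z_1=z_0+t_0\zeta_1$ and $t_1=at_0/16$, it follows that
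$$\omega(z_1,8t_1)\le C\Big(\frac{\log r}{t_0}+\frac1Q\Big)\le\frac{Cr^{2\veps}}Q.$$
Also $\theta(z_1,8t_1)\le C\min\{Qr^{-\sigma-8\veps},\,r^\sigma/t_0\}$ by \eqref{extremal} and Lemma~\ref{Elem}. Hence
$$\kappa_r(z_1,8t_1)\le Cr^{-2\veps}.$$

Let $Y_k'(A)$ be the sets of Lemma~\ref{cover} for $D(z_1,t_1)$. Fix $A$, let $k$ be large, and let $z\in z_1+t_1Y_k'(A)$. Lemma~\ref{cover}(3) gives $\kappa_r(z,t)\le1$ for $1\le t\le t_1$. By \eqref{compare} and \eqref{far}, we then have $\beta_r(z,t)\le C\beta_r(z_0,t_0)$ for all $t>0$, where $C$ is \emph{independent of $A$}. So only the factor $b$ in \eqref{maximal} depends on $A$, and $q(z,st_0)\le CAQs^{\veps/2}$ for $s\le1$. By \eqref{camp}, $|S_k|\le C_1A$ at these points, with $C_1$ independent of $A$.

Consequently the compact subset of $\overline D(\zeta_1,a/16)$ on which $|S_k|\ge2C_1A$ is covered by finitely many open discs of total radius $O(A^{-1/(1-\delta)})$. This subset includes the poles. Applying the same bound with one fixed value of $A$, we find a circle about $\zeta_1$ which misses these discs, has radius in $(a/32,a/16)$, and on which $|S_k|\le C$ independently of $A$.

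Apply Cauchy's formula inside the circle and outside the discs. It expresses $S_k$ as the sum of two terms. The first is holomorphic and uniformly bounded in $D(\zeta_1,a/64)$. The second is the Cauchy transform of a measure of total variation $O(A^{1-1/(1-\delta)})$, so its $L^1(\D)$ norm tends to zero as $A\to\infty$. Let $A\to\infty$ slowly with $k$. By Montel's theorem, a subsequence of $S_k$ converges in measure near $\zeta_1$ to a holomorphic function.

\emph{Case 2: $Q>r^\veps t_0$.} Now there are constants $c_k$ such that
\begin{equation}\label{flat}
f-c=c_k\big(1+O(t_0/M)\big),\qquad G=c_kg+O(t_0)
\end{equation}
on $J_k$. Let $g_k$ be $g$ minus its principal parts at the poles inside $J_k$. Then $c_k(g-g_k)=o(Q)$ outside $E$. Indeed, if there is such a pole, then in the $z$-plane $J_k$ surrounds $D(0,r^{\veps/2})$ by \eqref{far}. Hence $Q\ge1$, and $\max_{J_k}|g|$ exceeds every power of $r$. As $G=O(r^3)$ on $J_k$, we get $c_k\to0$.

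Thus $c_kg_k/M$ is holomorphic inside $J_k$ and equals $G/M+o(1)$ on $J_k$. It is therefore bounded and has a bounded number of zeros $x_i$ inside $J_k$. By the minimum principle its modulus there is at least $C^{-1}\prod|\zeta-x_i|$.

The discs of $E$ meeting $D(z_0,t_0)$ have total radius $o(t_0)$, by the first inequality in \eqref{extremal}. Given $s>0$, consider the horizontal lines in the $\zeta$-plane which avoid the image of $E$ and all $D(x_i,s)$. They cover $\D$ except for an area $O(s)+o(1)$. On these lines, inside $J_k$, we have $|c_kg|\asymp M$, and hence $|f'|\le C_s|c_k|/M$. Integrating from $J_k$, we see that \eqref{flat} holds there too.

It follows that $S_k-(c_kg_k-P)/Q\to0$ in measure inside $J_k$. The functions $(c_kg_k-P)/Q$ are holomorphic inside $J_k$ and uniformly bounded on $J_k$. Montel's theorem completes the proof of the claim.

\emph{Step 4. $S$ is holomorphic in $\D$.} The argument resembles that of Rad\'o's theorem. If $\Gamma=0$ on $Y\cap\D$, then $\eta>0$ and $S=-P^*/\eta$. Suppose that this is not the case. Let $O$ be the open set of points of $\D$ near which $\Gamma$ is holomorphic and not identically zero. We write $\Gamma$ also for the holomorphic extension.

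If $\zeta\in Y\cap\D$ and $\Gamma(\zeta)\ne0$, then $\zeta$ is enclosed by small circles, by Lemma~\ref{cover}(2) and \eqref{holder}. Hence $\zeta\in O$, and so $O$ has a component $O_1$.

Consider a Jordan polygon in $O_1$ which avoids the zeros of $\Gamma$ and has sides parallel to the axes. For large $A$, Lemma~\ref{cover}(1) lets us shift the sides slightly, for each $k$, so that the polygon lies in $Y_k(A)$. Hence every point inside the polygon is enclosed. By Step~3 and the identity theorem, all such points belong to $O_1$. Thus $O_1$ is simply connected and all its points are enclosed. It remains to show that $O_1=\D$.

Suppose not, and let $\varphi:\D\to O_1$ be conformal. A univalent inner function is onto, so $\varphi(\xi)\in\D$ on a set of $\xi\in\partial\D$ of positive measure. By Theorem~\ref{Mak}(a), for almost every such $\xi$ the point $\zeta^*=\varphi(\xi)$ belongs to some $Y(A)$. Since $\zeta^*\notin O$, we have $\Gamma(\zeta^*)=0$.

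Let $x\to\xi$ non-tangentially, and put $\zeta=\varphi(x)$, $s=|\zeta-\zeta^*|$ and $d=\dist(\zeta,\partial O_1)\le s$. By Theorem~\ref{Mak}(b) and Koebe's theorem, we may assume that $s/d=s^{-o(1)}$. Apply Lemma~\ref{cover}(2) with $A'=\lceil CAs/d\rceil$ and let $k\to\infty$. We obtain a circle in $Y(A')$ with centre $\zeta$ and radius in $[d/4,3d/4]$. On it, $|\Gamma|\le C(A')^{2p+1}s^{\veps/2}=o(1)$ by \eqref{holder}. The maximum principle gives $\Gamma(\zeta)\to0$.

Thus $\Gamma\circ\varphi$ has non-tangential limit zero on a set of positive measure. By Privalov's uniqueness theorem \cite{Po} it vanishes identically, contrary to the definition of $O$.

\emph{Step 5. The contradiction.} For some $A$ depending only on $\delta$, the set $Y(A)$ contains a circle about $0$ of radius in $[1/2,3/4]$. By \eqref{holder}, the holomorphic extension of $S$ is bounded by $C\Lambda^{p+7}$ in $D(0,1/2)$, with $C$ independent of $\Lambda$. In $D(0,1/\Lambda)$ it therefore differs from its Taylor polynomial of degree $N-1$ by at most $C\Lambda^{p+7-N}$. Fix $\Lambda$ so large that this is less than $1/2$. Since $S_k\to S$ in measure, we get $q(z_0,t_0/\Lambda)<Q$ for large $k$, which is absurd.
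\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Delta f$ has finitely many zeros, so that the preceding results apply. Put $\alpha=2\sigma-1+9\veps$. Then
$$0<\alpha<1-\sigma.$$
Let $r=2^j$ be large. Let $X_r=\frac r2Y(A)$, where $Y(A)$ corresponds to $D(0,r/2)$ and $A$ is large and fixed. The set $X_r$ avoids $E$, has area at least $r^2/2$, and contains a circle about $0$ of radius at least $r/4$.

By Lemma~\ref{approx}, Lemma~\ref{cover} and \eqref{top}, we have $q(0,r)\le Cr^\alpha$, and $q(z,sr/2)\le Cr^\alpha s^{\veps/2}$ for $z\in X_r$ and $s\le1$. By \eqref{remez}, the coefficient of $z^i$ in $P_{0,2r}-P_{0,r}$ is $O(r^{\alpha-i})$. Hence there is a fixed polynomial $P$, with $P(0)=0$, such that $P_{0,r}=P+O(r^\alpha)$ in $D(0,r)$. Now \eqref{camp} gives
$$G=P+O(r^\alpha)\quad\text{on }X_r.$$
Recall that $|f'/(f-c)|\asymp1/|G|$ outside $E$.

If $P\equiv0$, then $|f'/(f-c)|\ge r^{-\alpha}/C$ on $X_r$. This contradicts \eqref{logder}, since $2-\alpha>1+\sigma$.

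If $P\not\equiv0$, then $G\sim P$ and $f'/(f-c)=O(1/r)$ on the circle in $X_r$. So the winding numbers of $G$ and $f-c$ on these circles are bounded, and hence so is that of $g$. This is impossible, because $g$ has infinitely many zeros and finitely many poles.
\end{proof}

\section{Zero-free differences}\label{negative}

\begin{theorem}\label{example}
For every $\rho\in[2/3,1)$ there is a meromorphic function $f$ of order $\rho$ such that $\Delta f$ has no zeros.
\end{theorem}

As in the proof of Theorem~\ref{B}(b) in \cite{BL}, we make the residues of $\Delta f$ cancel at points which differ by integers. The new ingredient is a pair of zeros of $g=1/\Delta f$ placed across a saddle of $|g|$. If the saddle has modulus $r$ and there are $n$ zeros of smaller modulus, then its width is about $r/\sqrt n$. So $f$ acquires about $n+r/\sqrt n$ poles, and this is smallest when $n$ is about $r^{2/3}$.

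The local model is given by the integrals
$$I^\pm(\xi,\alpha)=\frac1{2\pi i}\int_{\pm T-i\infty}^{\pm T+i\infty}\frac{e^{w^2}\,dw}{(w-\xi)^2-\alpha^2},\qquad T>|\xi|+|\alpha|+1.$$

\begin{lemma}\label{model}
There is a compact set $\mathcal K\subset\C\times(\C\setminus\{0\})$ which $I=(I^+,I^-)$ maps homeomorphically onto a closed ball $\mathcal B\subset\C^2$ centred at $0$.
\end{lemma}

\begin{proof}
By the residue theorem, $I^+-I^-=\alpha^{-1}e^{\xi^2+\alpha^2}\sinh(2\xi\alpha)$. Writing $(w^2-\alpha^2)^{-1}=\alpha^{-1}\int_0^\infty e^{-wu}\sinh(\alpha u)\,du$, we find
$$I^+(0,\alpha)=\frac1{2\sqrt\pi\,\alpha}\int_0^\infty e^{-u^2/4}\sinh(\alpha u)\,du=\frac{e^{\alpha^2}\erf\alpha}{2\alpha}.$$
The error function has a zero $\alpha_0\ne0$. Otherwise Hadamard's theorem would give $\erf z=z\exp(c_0+c_1z+c_2z^2)$, which is incompatible with $\erf x\to1$ as $x\to+\infty$. At $(0,\alpha_0)$ we have $I=0$ and
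$$\partial_\xi(I^+-I^-)=2e^{\alpha_0^2},\qquad\partial_\alpha(I^+-I^-)=0,\qquad\partial_\alpha I^+=\frac1{\sqrt\pi\,\alpha_0}.$$
The inverse function theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Fix $T$ suitable for all points of $\mathcal K$. Let $\lambda=1/(1-\rho)\ge3$, and let $L$ be a large integer. Given parameters $(\xi_j,\alpha_j)\in\mathcal K$, $j\ge1$, put
$$y_j=\frac{L^{\lambda j}}{2\sqrt2\,\alpha_j},\qquad m_j=L^{2j+2},\qquad k_j=\lfloor L^{(\lambda-1)j}\rfloor,$$
$$B(z)=\prod_{l=0}^{L^2-1}(z-l)\ \prod_{j=1}^\infty\prod_{l=0}^{m_j-1}\Big(1-\frac z{L^2y_j+l}\Big).$$
We call the zeros $L^2y_j+l$ the $j$th \emph{string}, and $0,\dots,L^2-1$ the $0$th string. Until $L$ is fixed, all estimates refer to $L\to\infty$ and are uniform in $j$ and in the parameters.

Let $|y_j|/4\le|z|\le4|y_j|$. The strings before the $j$th contain $L^{2j}(1+O(L^{-2}))$ points, all of modulus $O(|y_j|/L)$. The $j$th string contributes $-L^{2j}(z/y_j+O(1/L))$ to $zB'/B$, and the later strings contribute $O(L^{2j+2-\lambda})$. Thus
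\begin{equation}\label{saddle}
zB'(z)/B(z)=L^{2j}\big(1-z/y_j+O(1/L)\big).
\end{equation}
By Rouch\'e's theorem, $B'$ has exactly one zero $s_j$ in $D(y_j,|y_j|/2)$, and $s_j=y_j(1+O(1/L))$. Define
$$\ell_j=\sqrt2L^{-j}s_j,\qquad a_j^\pm=s_j+\ell_j\xi_j\pm k_j/2=s_j+\ell_j\big(\xi_j\pm\alpha_j+O(1/L)\big),$$
$$g(z)=B(z)\prod_{j=1}^\infty\Big(1-\frac z{a_j^-}\Big)\Big(1-\frac z{a_j^+}\Big),\qquad
g_j(z)=\frac{g(z)}{(z-a_j^-)(z-a_j^+)}.$$
We will choose the parameters so that all the integrals
$$I_j^\pm=\frac{\ell_jg_j(s_j)}{2\pi i}\int_{|z|=|s_j|\exp(\pm\sqrt2TL^{-j})}\frac{dz}{g(z)}$$
vanish.

Substitute $z=s_je^u$, where $u=\sqrt2L^{-j}w$. Then
\begin{equation}\label{rescaled}
I_j^\pm=\frac1{2\pi i}\int_{\Re w=\pm T,\ |\Im u|\le\pi}\frac{g_j(s_j)}{g_j(z)}\cdot\frac{\ell_j^2e^u}{(z-a_j^-)(z-a_j^+)}\,dw.
\end{equation}
By \eqref{saddle}, the function $zB'/B-L^{2j}(1-e^u)$ is $O(L^{2j-1})$ for $|\Re u|\le1$, and it vanishes at $u=0$. The pairs $a_i^\pm$ with $i\ne j$ contribute $O(j)$ to $zg_j'/g_j$. Hence, on the paths of integration,
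$$\log\frac{g_j(z)}{g_j(s_j)}=L^{2j}\big(1+u-e^u+O(|u|^2/L)\big)+O(j|u|).$$
This tends to $-w^2$ for bounded $w$. Its real part is at least $C^{-1}(\Im w)^2-C$, because $\Re(1+u-e^u)=1+x-e^x+e^x(1-\cos y)$ for $u=x+iy$. The second factor in \eqref{rescaled} tends to $((w-\xi_j)^2-\alpha_j^2)^{-1}$. It is bounded, since the circles have distance at least $|\ell_j|/2$ from $a_j^\pm$. By dominated convergence,
$$(I_j^+,I_j^-)=I(\xi_j,\alpha_j)+o(1).$$

By Lemma~\ref{model} we may use $X_j=I(\xi_j,\alpha_j)\in\mathcal B$ as the parameters. For a large $L$, fixed from now on, the map
$$(X_j)_{j\ge1}\longmapsto\big(X_j-(I_j^+,I_j^-)\big)_{j\ge1}$$
takes $\mathcal B^{\mathbb N}$ into itself. It is continuous in the product topology, since the products converge uniformly in the parameters and each $s_j$ is a simple zero of $B'$. The Schauder--Tychonoff theorem gives a fixed point, at which all $I_j^\pm$ vanish. The circles separate the strings and the pairs from one another. Therefore \emph{the residues of $1/g$ have sum zero over each string and over each pair}.

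It remains to solve $\Delta f=1/g$. Each string or pair lies in a progression $a,a+1,\dots,a+k$ with the same end points. Let $e_0,\dots,e_k$ be the residues of $1/g$ at these points. Since their sum is zero,
\begin{equation}\label{telescope}
\sum_{l=0}^k\frac{e_l}{z-a-l}=\Delta\sum_{l=1}^k\frac{e_0+\dots+e_{l-1}}{z-a-l}.
\end{equation}
List the terms under $\Delta$, for all strings and pairs, as $\tau_n/(z-c_n)$. There are $O(r^\rho)$ points $c_n$ in $D(0,r)$, because $2/\lambda\le(\lambda-1)/\lambda=\rho$. The zeros of $g$ are simple and at mutual distances at least $1$. So the product for $g$ gives $\log^+|\tau_n|\le C|c_n|^\rho\log(2+|c_n|)$. Thus
$$f_1(z)=\sum_n\frac{\tau_n}{z-c_n}\Big(\frac z{c_n}\Big)^{d_n},\qquad d_n=\lceil|c_n|^\rho\log^2(2+|c_n|)\rceil,$$
is meromorphic in $\C$, and $F=\Delta f_1-1/g$ is entire by \eqref{telescope}.

For every large $R$ there is a circle $|z|=r\in[R,2R]$ at distance at least $2$ from all $c_n$. On it, $\log^+|f_1(z)|$, $\log^+|f_1(z+1)|$ and $\log^+|1/g(z)|$ are $O(r^\rho\log^3r)$. Hence $f_1$ and $F$ have order at most $\rho$.

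By a classical result \cite{Wh}, there is an entire $f_2$ of order at most $\rho$ with $\Delta f_2=F$. Since $\rho<1$, one may simply take $f_2=\sum_{n\ge0}B_nF^{(n-1)}/n!$, where $B_n$ are the Bernoulli numbers and $F^{(-1)}$ is a primitive of $F$. Indeed, $B_n/n!=O((2\pi)^{-n})$, and Cauchy's estimate gives $|F^{(n)}(z)|\le C\exp(|z|^{\rho'}+n^{\rho'})$ for each $\rho'\in(\rho,1)$.

Put $f=f_1-f_2$. Then $\Delta f=1/g$ has no zeros, and $\rho(f)\le\rho$. Finally, $f$ has poles at the $k_j$ points $a_j^-+1,\dots,a_j^+$, whose moduli are $O(L^{\lambda j})$. Hence $\rho(f)=\rho$.
\end{proof}

\end{document}
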